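\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\sch}{\mathcal{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\cat}{{}^{\smallfrown}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\cco}{\overline{\co}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A $\xi,\zeta$-weak Grothendieck compactness principle]{A $\xi,\zeta$-weak Grothendieck compactness principle and a sharp $\xi$-weak Krein--\v{S}mulian theorem}
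\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $0\le\zeta<\xi\le\omega_1$, where $\zeta$ is zero or infinite. We show that every $\xi$-weakly compact subset of a Banach space $X$ lies in the closed convex hull of the union of a $\zeta$-weakly compact set and a weakly null sequence if and only if all $\xi$-weakly null sequences in $X$ are $\zeta$-weakly null. The case $\zeta=0$ is a theorem of Beanland and Causey. For each finite $\zeta>0$ the equivalence fails, and it becomes true when the $\zeta$-weakly compact set is required to be absolutely convex. The main step answers a question of Beanland and Causey: the closed convex hull of a $\xi$-weakly compact set is $(1+\xi)$-weakly compact. This ordinal is optimal for every $\xi>0$. In particular, $\xi$-weak compactness passes to closed convex hulls whenever $\xi$ is infinite.
\end{abstract}

\maketitle

\section{Introduction}

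Grothendieck proved that each norm compact set in a Banach space is covered by the closed convex hull of a norm null sequence. Dowling, Freeman, Lennard, Odell, Randrianantoanina and Turett \cite{DFLORT} showed that the analogous statement for the weak topology characterizes the Schur spaces, and Johnson, Lillemets and Oja \cite{JLO} derived this from a representation of the completely continuous operators.

Between norm and weak convergence lies the hierarchy of $\xi$-weak convergence, $0\le\xi\le\omega_1$, which originates in \cite{AMT} and is recalled in Section 2. A space is $\xi$-\emph{Schur} \cite{CN} if its $\xi$-weakly null sequences are norm null. Beanland and Causey joined the two results above as follows.

\begin{theorem}[{\cite[Theorem 1.3 and Remark 1.4]{BC}}]\label{old}
For $\xi\le\omega_1$, a Banach space is $\xi$-Schur exactly when each of its $\xi$-weakly compact subsets is covered by the closed convex hull of a weakly null sequence.
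\end{theorem}

This theorem compares level $\xi$ of the hierarchy with level $0$. Our main result compares any two levels.

\begin{theorem}\label{main}
Let $0\le\zeta<\xi\le\omega_1$. Consider the following properties of a Banach space $X$.
\begin{enumerate}[(i)]
\item Every $\xi$-weakly null sequence in $X$ is $\zeta$-weakly null.
\item Every $\xi$-weakly compact subset of $X$ lies in $\cco(C\cup\{y_n:n\in\nn\})$ for some absolutely convex, $\zeta$-weakly compact set $C\subset X$ and some weakly null sequence $(y_n)$ in $X$.
\item Every $\xi$-weakly compact subset of $X$ lies in $\cco(C\cup\{y_n:n\in\nn\})$ for some $\zeta$-weakly compact set $C\subset X$ and some weakly null sequence $(y_n)$ in $X$.
\item Every $\xi$-weakly null sequence in $X$ is $(1+\zeta)$-weakly null.
\end{enumerate}
Then $(i)\Leftrightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)$. If $\zeta=0$ or $\zeta\ge\omega$, then $(i)$, $(ii)$ and $(iii)$ are equivalent. If $0<\zeta<\omega$, then for every $\xi>\zeta$ there are counterexamples to both $(iii)\Rightarrow(i)$ and $(iv)\Rightarrow(iii)$.
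\end{theorem}

When $\zeta=0$, Grothendieck's theorem allows us to absorb $C$ into the sequence, and we recover Theorem \ref{old}. Property $(i)$ was studied by Causey in \cite{C}.

\begin{rem}
The proof gives more. In $(ii)$ and $(iii)$ the sequence may be merely weakly Cauchy, and the covering may take place in any Banach space containing $X$. In the other direction, $(i)$ implies that $(ii)$ holds with $y_n=0$ for all $n$.
\end{rem}

The difficulty for $\zeta>0$ is to control convex hulls. Lopez-Abad, Ruiz and Tradacete \cite{LRT} found a Banach--Saks set, that is, a $1$-weakly precompact set, whose convex hull is not Banach--Saks. Beanland and Causey extended this to every finite positive level. They then asked \cite[Question 4.1]{BC} whether, for countable $\xi$, a single countable ordinal bounds the level of the closed convex hulls of all $\xi$-weakly compact sets. We know of no earlier bound, even for $\xi=1$. In Section 3 we find the best one.

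\begin{theorem}\label{KS}
For $0\le\xi\le\omega_1$, the closed, absolutely convex hull of a $\xi$-weakly precompact set is $(1+\xi)$-weakly compact. In particular, it is $\xi$-weakly compact if $\xi\ge\omega$.
\end{theorem}

Section 4 contains the proofs of the implications in Theorem \ref{main}. The counterexamples are in Section 5. The main one strengthens the examples of \cite{LRT} and \cite{BC} by making the convex hull fill the unit ball.

\begin{theorem}\label{example}
For each $k\in\nn$ there is a separable, reflexive Banach space whose unit ball is the closed convex hull of a $k$-weakly compact set, but is not $k$-weakly compact.
\end{theorem}

For $k=1$, this is a space without the Banach--Saks property whose ball is the closed convex hull of a Banach--Saks set.

\section{Definitions}

Scalars may be real or complex. We use the terminology of \cite{BC}. Finite subsets of $\nn$ are regarded as increasing sequences. We write $E<F$ if $\max E<\min F$, and $E\preceq F$ if $E$ is an initial segment of $F$. For $n>\max E$ we put $E\cat n=E\cup\{n\}$. For families $\mathcal F,\mathcal G$ of finite sets, $\mathcal F[\mathcal G]$ consists of $\varnothing$ and the unions of non-empty members $E_1<\dots<E_q$ of $\mathcal G$ with $(\min E_i)_{i=1}^q\in\mathcal F$.

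The Schreier families \cite{AA} are
\[
\sch_0=\{E:|E|\le1\},\qquad \sch_1=\{\varnothing\}\cup\{E:|E|\le\min E\},\qquad \sch_{\xi+1}=\sch_1[\sch_\xi],
\]
and, for a countable limit ordinal $\xi$ and a suitable fixed sequence $\xi_n\uparrow\xi$,
\[
\sch_\xi=\{\varnothing\}\cup\{E: E\in\sch_{\xi_n}\text{ for some }n\le\min E\}.
\]
They are compact and hereditary. They are also spreading: if $(m_i)_{i=1}^q\in\sch_\xi$, $n_1<\dots<n_q$ and $n_i\ge m_i$, then $(n_i)_{i=1}^q\in\sch_\xi$. For $k\in\nn$ we have $\sch_k=\sch_{k-1}[\sch_1]$.

The rank of $E\in\sch_\xi$ is defined recursively by
\[
r_\xi(E)=\sup\{r_\xi(E\cat n)+1:E\cat n\in\sch_\xi\},\qquad\sup\varnothing=0.
\]
It is standard that $r_\xi(\varnothing)=\omega^\xi$. The spreading property gives
\begin{equation}\label{rank}
r_\xi(E)>\gamma\quad\Longrightarrow\quad E\cat n\in\sch_\xi\text{ and }r_\xi(E\cat n)\ge\gamma\text{ for all sufficiently large }n.
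\end{equation}

Let $\xi<\omega_1$. A bounded sequence $(x_n)$ is an $\ell_1^\xi$-\emph{spreading model with constant} $\ee>0$ if $\|\sum_{n\in E}a_nx_n\|\ge\ee\sum_{n\in E}|a_n|$ for all $E\in\sch_\xi$ and all scalars. This passes to subsequences, and moving each term by at most $\ee'<\ee$ leaves a spreading model with constant $\ee-\ee'$.

A sequence is $\xi$-\emph{weakly null} if it is weakly null and none of its subsequences is an $\ell_1^\xi$-spreading model. For $\xi=0$ this means norm null. By $\omega_1$-\emph{weakly null} we mean weakly null. These conditions become weaker as $\xi$ increases. We say that $(x_n)$ \emph{converges $\xi$-weakly} to $x$ if $(x_n-x)$ is $\xi$-weakly null. A set $K$ is $\xi$-\emph{weakly precompact} if each sequence in $K$ has a $\xi$-weakly convergent subsequence, and $\xi$-\emph{weakly compact} if in addition the limit lies in $K$.

We need two results from \cite{BC}. The first rests on the convex unconditionality theorem of \cite{AMT}, and the second on \cite{CN}.

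\begin{proposition}[{\cite[Propositions 2.2 and 2.4]{BC}}]\label{known}
Let $0<\xi<\omega_1$.
\begin{enumerate}[(i)]
\item Suppose $K$ contains a sequence $(x_n)$ converging weakly to some $x$, and
\[
\inf_{\varnothing\ne E\in\sch_\xi}\dist\bigl(x,\co(x_n:n\in E)\bigr)>0.
\]
Then $K$ is not $\xi$-weakly precompact.
\item Each $\xi$-weakly null sequence has a subsequence with $\xi$-weakly compact closed convex hull.
\end{enumerate}
\end{proposition}

Part $(ii)$ also holds for $\xi=\omega_1$, by the Krein--\v{S}mulian theorem.

For $0\le k<\omega$, the Schreier space $X_k$ is the completion of $c_{00}$ under $\|a\|_{X_k}=\sup_{E\in\sch_k}\sum_{n\in E}|a_n|$. It is well known that its basis $(e_n)$ is $(k+1)$-weakly null (see \cite{AMT,C}). Hence, by Proposition \ref{known}$(i)$, for any $p_1<p_2<\dots$,
\begin{equation}\label{small}
\inf\bigl\{\|a\|_{X_k}: E\in\sch_{k+1},\ a\in\co(e_{p_j}:j\in E)\bigr\}=0.
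\end{equation}

\section{Convexity}

In this section we fix $0<\xi<\omega_1$ and a free ultrafilter $\uu$ on $\nn$, and we write $r=r_{1+\xi}$.

Suppose that a tree of functionals indexed by $\sch_{1+\xi}$ is large on a sequence of convex combinations. We want to select individual vectors from those combinations on which a tree of functionals indexed by $\sch_\xi$ is large. Each new vector must serve many nodes of the tree at once. We first isolate the measure theoretic argument which makes this possible. It costs a factor $\omega$ in rank, and $\omega\cdot\omega^\xi=\omega^{1+\xi}$.

For $T\subset\sch_{1+\xi}$, put $T^\circ=\{t\in T:r(t)>0\}$. Call $T$ a $\uu$-\emph{tree} if it contains $\varnothing$, is closed under taking initial segments, and satisfies $\{n:t\cat n\in T\}\in\uu$ for all $t\in T^\circ$.

Let $T$ be a $\uu$-tree, let $(\Omega,\mu)$ be a probability space, and let $B_t\subset\Omega$ be measurable for $t\in T^\circ$. We define measurable sets $H_\beta(t)$, $t\in T$, by recursion on $\beta\le\omega^\xi$. Put $H_0(t)=\Omega$, and take intersections at limit ordinals. Given the sets $H_\beta(t)$, for each $u\in T^\circ$ fix a measurable representative $p_{\beta,u}:\Omega\to[0,1]$ of the weak limit
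\[
\lim_{n\to\uu}1_{H_\beta(u\cat n)}\quad\text{in }L_2(\mu),
\]
and set
\[
H_{\beta+1}(t)=H_\beta(t)\cap\bigcap_{k=1}^\infty\ \bigcup_{t\preceq u\in T^\circ}\Bigl(B_u\cap\{p_{\beta,u}>1-1/k\}\Bigr).
\]
These sets decrease as $\beta$ increases. By induction on $\beta$, we also have $H_\beta(u)\subset H_\beta(t)$ when $t\preceq u$. The definition is designed so that finitely many nodes can be extended by a common last element.

\begin{lemma}\label{step}
Let $t_1,\dots,t_N\in T$ and $\beta_1,\dots,\beta_N<\omega^\xi$. Suppose $G\subset\bigcap_{i}H_{\beta_i+1}(t_i)$ has positive measure. Then there are $u_i\in T^\circ$ with $t_i\preceq u_i$ such that $G'=G\cap\bigcap_iB_{u_i}$ satisfies
\[
\mu\Bigl(G'\cap\bigcap_{i=1}^NH_{\beta_i}(u_i\cat n)\Bigr)>0
\]
for all $n$ in some member of $\uu$.
\end{lemma}

\begin{proof}
Use the definition with $k=2N$. Since $T$ is countable, there are $u_i\in T^\circ$ extending $t_i$ for which
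\[
G''=G\cap\bigcap_{i=1}^N\Bigl(B_{u_i}\cap\{p_{\beta_i,u_i}>1-1/(2N)\}\Bigr)
\]
has positive measure. The conclusion follows from $G''\subset G'$ and
\[
\lim_{n\to\uu}\sum_{i=1}^N\mu\bigl(G''\setminus H_{\beta_i}(u_i\cat n)\bigr)=\sum_{i=1}^N\int_{G''}(1-p_{\beta_i,u_i})\,d\mu\le\frac{\mu(G'')}2.\qedhere
\]
\end{proof}

\begin{proposition}\label{survive}
If there is $\delta>0$ such that $\mu(B_t)\ge\delta$ for all $t\in T^\circ$, then $\mu(H_{\omega^\xi}(\varnothing))>0$.
\end{proposition}

\begin{proof}
Suppose $\mu(H_{\omega^\xi}(\varnothing))=0$. For $t\in T$ and $w\in\Omega$, let
\[
\rho_t(w)=\max\{\beta\le\omega^\xi:w\in H_\beta(t)\}.
\]
The maximum exists because we took intersections at limit ordinals. Each $\rho_t$ is measurable and countably valued, $\rho_t<\omega^\xi$ almost everywhere, and $\rho_u\le\rho_t$ when $t\preceq u$.

Given ordinals $\alpha$ and $\sigma$, write $\alpha=\omega^\sigma\cdot\alpha'+\kappa$ with $\kappa<\omega^\sigma$, and put $\lfloor\alpha\rfloor_\sigma=\omega^\sigma\cdot\alpha'$. This is a non-decreasing function of $\alpha$, and $\lfloor\alpha\rfloor_0=\alpha$. We prove the following by induction on $\sigma\le\xi$.

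\smallskip
\noindent$(P_\sigma)$\quad\emph{If $t\in T$, $r(t)\ge\gamma+\omega^{1+\sigma}$ and $0<\delta'<\delta$, there is $u\in T$ such that}
\[
t\preceq u,\qquad r(u)\ge\gamma,\qquad\mu\{\lfloor\rho_u\rfloor_\sigma<\lfloor\rho_t\rfloor_\sigma\}>\delta'.
\]
This will finish the proof, since $(P_\xi)$ with $t=\varnothing$ and $\gamma=0$ contradicts the fact that $\lfloor\rho_\varnothing\rfloor_\xi=0$ almost everywhere.

\smallskip
\emph{The case $\sigma=0$.} Let $\eta=(\delta-\delta')/2$. For $\beta<\omega^\xi$ and $k\in\nn$, put
\[
C_{\beta,k}=\{\rho_t=\beta\}\setminus\bigcup_{t\preceq u\in T^\circ}\Bigl(B_u\cap\{p_{\beta,u}>1-1/k\}\Bigr).
\]
By the definition of $H_{\beta+1}(t)$, these sets increase to $\{\rho_t=\beta\}$ as $k\to\infty$. So we can fix a finite set $J$ of ordinals below $\omega^\xi$ and $k\in\nn$ such that $C=\bigcup_{\beta\in J}C_{\beta,k}$ has measure greater than $1-\eta$. For $t\preceq u\in T$, let
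\[
C(u)=C\cap\{\rho_u=\rho_t\}=\bigcup_{\beta\in J}\bigl(C_{\beta,k}\cap H_\beta(u)\bigr).
\]

Assume that no $u$ is as required, and consider any $u\in T$ with $t\preceq u$ and $r(u)>\gamma$. Then $\mu(C(u))\ge1-\eta-\delta'$, and so $\mu(C(u)\cap B_u)\ge\eta$. We have $H_\beta(u\cat n)\subset H_\beta(u)$, and $p_{\beta,u}\le1-1/k$ on $C_{\beta,k}\cap B_u$. Therefore
\begin{equation}\label{drop}
\lim_{n\to\uu}\mu(C(u\cat n))=\sum_{\beta\in J}\int_{C_{\beta,k}\cap H_\beta(u)}p_{\beta,u}\,d\mu\le\mu(C(u))-\frac\eta k.
\end{equation}
Fix an integer $m>2k/\eta$. Since $r(t)\ge\gamma+m$, we can use \eqref{rank} and \eqref{drop} to choose $t=t_0\preceq t_1\preceq\dots\preceq t_m$ in $T$ with
\[
r(t_i)\ge\gamma+(m-i),\qquad\mu(C(t_i))\le\mu(C(t_{i-1}))-\frac{\eta}{2k}.
\]
This gives $\mu(C(t_m))<0$, which is absurd.

\smallskip
\emph{The case $\sigma>0$.} Let $\eta=(\delta-\delta')/4$. The ordinals $\omega^\tau\cdot l$, with $\tau<\sigma$ and $l\in\nn$, form a countable cofinal subset of $\omega^\sigma$. Hence we can fix $\tau<\sigma$ and $l\in\nn$ such that
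\begin{equation}\label{remainder}
\rho_t<\lfloor\rho_t\rfloor_\sigma+\omega^\tau\cdot l
\end{equation}
outside a set of measure less than $\eta$. Fix an integer $m>l/\eta$. As $r(t)\ge\gamma+\omega^{1+\tau}\cdot m$, successive applications of $(P_\tau)$ give $t=t_0\preceq\dots\preceq t_m=u$ in $T$ with
\[
r(t_i)\ge\gamma+\omega^{1+\tau}\cdot(m-i),\qquad\mu\{\lfloor\rho_{t_i}\rfloor_\tau<\lfloor\rho_{t_{i-1}}\rfloor_\tau\}>\delta-\eta.
\]
Let $d(w)$ be the number of these $m$ events which contain $w$.

Suppose that $w$ satisfies \eqref{remainder} and that $\lfloor\rho_u(w)\rfloor_\sigma=\lfloor\rho_t(w)\rfloor_\sigma=\lambda$. Then all the ordinals $\rho_{t_i}(w)$ lie in $[\lambda,\lambda+\omega^\tau\cdot l)$. Since $\lfloor\lambda\rfloor_\tau=\lambda$, the function $\lfloor\cdot\rfloor_\tau$ takes only $l$ values on that interval, so $d(w)<l$. Consequently
\[
(\delta-\eta)m\le\int d\,d\mu\le l+m\eta+m\,\mu\{\lfloor\rho_u\rfloor_\sigma<\lfloor\rho_t\rfloor_\sigma\}.
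\]
The last measure is thus at least $\delta-3\eta>\delta'$, which proves $(P_\sigma)$.
\end{proof}

We now prove a quantitative form of Theorem \ref{KS}. The construction of functionals by iterated ultrafilter limits is taken from the proof of \cite[Proposition 3.2]{BC}.

\begin{theorem}\label{quant}
Let $K$ be a relatively weakly compact subset of a Banach space $X$, and let $0<\ee'<\ee$. Suppose that $(y_n)\subset\co(K)$ converges weakly to $y$ and
\[
\dist\bigl(y,\co(y_n:n\in E)\bigr)\ge\ee\qquad(\varnothing\ne E\in\sch_{1+\xi}).
\]
Then there is a sequence $(x_j)\subset K$ converging weakly to some $x\in X$ such that
\[
\dist\bigl(x,\co(x_j:j\in F)\bigr)\ge\ee'\qquad(\varnothing\ne F\in\sch_\xi).
\]
\end{theorem}

\begin{proof}
By scaling, assume $K\subset B_X$. Put $\theta=(\ee-\ee')/7$. Choose finite sets $D_n\subset K$ with $y_n\in\co(D_n)$. Replacing $K$ by $\bigcup_nD_n$ and $X$ by its closed span, we may assume that $X$ is separable.

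\smallskip
\emph{The probability space.} Let $D=\{(n,z):n\in\nn,\ z\in D_n\}$ with the discrete topology. Let $\mu_n$ be a probability measure on $D$, supported by $\{n\}\times D_n$, such that $y_n=\sum_{z\in D_n}\mu_n(\{(n,z)\})z$. Let $\Omega$ be the Stone--\v{C}ech compactification of $D$, and let $\mu$ be the weak$^*$ limit of $(\mu_n)$ along $\uu$ in $C(\Omega)^*$. For $A\subset D$, the closure $\overline A$ is clopen in $\Omega$ and
\[
\mu(\overline A)=\lim_{n\to\uu}\mu_n(A).
\]
The map $(n,z)\mapsto z$ extends to a weakly continuous map $\pi$ from $\Omega$ into the weak closure of $K$. Countably many closed balls of radius $\theta$ cover $X$, and these are weakly closed. So there is a finite set $Q\subset X$, containing $y$, such that the closed set $\Omega_0=\pi^{-1}(Q+\theta B_X)$ satisfies $\mu(\Omega_0)\ge1-\theta/4$.

\smallskip
\emph{The tree.} We define $f_t\in B_{X^*}$ for $t\in\sch_{1+\xi}$, by recursion on $r(t)$, so that
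\begin{equation}\label{sep}
\re f_t(y_n-y)\ge\ee\qquad(n\in t).
\end{equation}
If $r(t)=0$, such a functional exists by the Hahn--Banach theorem. If $r(t)>0$, let $f_t$ be the weak$^*$ limit of $f_{t\cat n}$ along $\uu$. This preserves \eqref{sep}.

Define $T$ by declaring that $\varnothing\in T$ and that, for $t\in T$, a set $t\cat n\in\sch_{1+\xi}$ belongs to $T$ when
\[
|(f_{t\cat n}-f_t)(z)|<\theta\,2^{-|t|-1}\qquad\text{for all }z\in Q\cup\bigcup_{i\in t}D_i.
\]
For each $t$ only finitely many vectors are involved, so $T$ is a $\uu$-tree. Put $g_t=f_t-f_\varnothing$. Then $\|g_t\|\le2$, and telescoping gives, for $t\preceq u$ in $T$,
\begin{gather}
|g_t|<\theta\text{ on }Q,\qquad|g_t\circ\pi|<3\theta\text{ on }\Omega_0,\label{onQ}\\
|g_u(z)-g_t(z)|<\theta\qquad(i\in t,\ z\in D_i).\label{stable}
\end{gather}
For $t\in T^\circ$, let
\[
A_t=\{(n,z)\in D:t\cat n\in T,\ \re g_{t\cat n}(z)>\ee-2\theta\},\qquad B_t=\overline{A_t}\cap\Omega_0.
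\]
By \eqref{sep}, \eqref{onQ} and the weak convergence of $(y_n)$,
\[
\lim_{n\to\uu}\re g_{t\cat n}(y_n)\ge\ee+\lim_{n\to\uu}\re\bigl(f_{t\cat n}(y)-f_\varnothing(y_n)\bigr)=\ee+\re g_t(y)\ge\ee-\theta.
\]
On the other hand, $\re g_{t\cat n}(y_n)\le\ee-2\theta+2\mu_n(A_t)$ whenever $t\cat n\in T$. Hence $\mu(\overline{A_t})\ge\theta/2$ and $\mu(B_t)\ge\theta/4$. Form the sets $H_\beta(t)$ associated with $(B_t)$. By Proposition \ref{survive}, $G_0=H_{\omega^\xi}(\varnothing)$ has positive measure.

\smallskip
\emph{The selection.} Let $\mathcal F_j=\{F\in\sch_\xi:F\subset\{1,\dots,j\}\}$, with $\mathcal F_0=\{\varnothing\}$, and put $t(\varnothing)=\varnothing$. We recursively choose vectors $x_j\in K$, sets $G_j\subset G_{j-1}$ of positive measure, and nodes $t(F)\in T$ for $F\in\mathcal F_j\setminus\mathcal F_{j-1}$, maintaining
\begin{equation}\label{inv}
G_j\subset H_{r_\xi(F)}(t(F))\qquad(F\in\mathcal F_j).
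\end{equation}
This holds for $j=0$.

At step $j\ge1$, list the members of $\mathcal F_j\setminus\mathcal F_{j-1}$ as $F_1\cat j,\dots,F_N\cat j$. Here $N\ge1$, because $\{j\}\in\sch_\xi$. Put $\beta_i=r_\xi(F_i\cat j)$, so that $\beta_i+1\le r_\xi(F_i)$. Apply Lemma \ref{step} to $G_{j-1}$, the nodes $t(F_i)$ and the ordinals $\beta_i$, obtaining $u_1,\dots,u_N$ and $G'$. By \eqref{onQ}, $G'$ is contained in the open set
\[
O=\bigcap_{i=1}^N\overline{A_{u_i}}\ \cap\bigcap_{F\in\mathcal F_{j-1}}\{|g_{t(F)}\circ\pi|<3\theta\}.
\]
Since $D$ is dense, $O\subset\overline{O\cap D}$, and so $\lim_{n\to\uu}\mu_n(O\cap D)\ge\mu(G')>0$. We may therefore choose $n$ so that $\mu_n(O\cap D)>0$ and, simultaneously,
\[
G_j=G'\cap\bigcap_{i=1}^NH_{\beta_i}(u_i\cat n)
\]
has positive measure. Choose $x_j\in D_n$ with $(n,x_j)\in O$, and put $t(F_i\cat j)=u_i\cat n$. Then \eqref{inv} holds, and the recursion is complete.

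By construction, $F\preceq F'$ implies $t(F)\preceq t(F')$. Also $\re g_{t(F)}(x_j)>\ee-2\theta$ if $j=\max F$, and $|g_{t(F)}(x_j)|<3\theta$ if $j>\max F$. Applying \eqref{stable} to $t(F\cap\{1,\dots,j\})\preceq t(F)$, we get
\[
\re g_{t(F)}(x_j)>\ee-3\theta\qquad(j\in F\in\sch_\xi).
\]
Choose an infinite $M\subset\nn$ such that $(x_j)_{j\in M}$ converges weakly to some $x$ and $|f_\varnothing(x_j-x)|<\theta$ for all $j\in M$. Then $|g_{t(F)}(x)|\le3\theta$ for every $F\in\sch_\xi$. For $j\in F\cap M$ it follows that
\[
\re f_{t(F)}(x_j-x)=\re g_{t(F)}(x_j)-\re g_{t(F)}(x)+\re f_\varnothing(x_j-x)>\ee-7\theta=\ee'.
\]
Since $\|f_{t(F)}\|\le1$ and $\sch_\xi$ is spreading, the subsequence $(x_j)_{j\in M}$, relabeled, is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{KS}]
The cases $\xi=0$ and $\xi=\omega_1$ follow from the theorems of Mazur and Krein--\v{S}mulian. Let $0<\xi<\omega_1$, and let $K$ be $\xi$-weakly precompact. If scalars $a_n$ converge to $a$ and $x_n\to x$ $\xi$-weakly, then $a_nx_n-ax$ differs from $a(x_n-x)$ by a norm null sequence, so $a_nx_n\to ax$ $\xi$-weakly. Thus $\{ax:|a|\le1,\ x\in K\}$ is $\xi$-weakly precompact, and it is enough to treat closed convex hulls.

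The set $\cco(K)$ is weakly compact by the Krein--\v{S}mulian theorem. If it is not $(1+\xi)$-weakly compact, it contains a sequence $(y_n)$ with weak limit $y$ such that $(y_n-y)$ is an $\ell_1^{1+\xi}$-spreading model. After a small, norm null perturbation we may assume $y_n\in\co(K)$. Theorem \ref{quant} and Proposition \ref{known}$(i)$ now show that $K$ is not $\xi$-weakly precompact, a contradiction.
\end{proof}

\begin{rem}
Theorem \ref{quant} loses nothing in the constant. In terms of the quantities introduced by Silber \cite{S}, it gives $\operatorname{wus}_{1+\xi}(\cco(K))\le\operatorname{wus}_\xi(K)$ for every relatively weakly compact set $K$.
\end{rem}

\section{The compactness principle}

The next lemma removes the sequence from a covering. The test set $K$ comes from \cite{DFLORT} and is also the one used in \cite{BC}.

\begin{lemma}\label{absorb}
Let $A:X\to Y$ be a bounded operator, let $(x_n)$ be weakly null in $X$, and put
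\[
W=\cco(x_n:n\in\nn),\qquad K=\bigcup_{m=1}^\infty\bigl(mW\cap m^{-1}B_X\bigr).
\]
Suppose $AK\subset\cco(C\cup\{y_i:i\in\nn\})$, where $C\subset Y$ is non-empty, bounded and absolutely convex, and $(y_i)$ is weakly Cauchy. Then for each $\ee>0$ there is $\lambda>0$ such that
\[
\limsup_n\dist(Ax_n,\lambda C)\le\ee.
\]
\end{lemma}

\begin{proof}
If this fails for some $\ee$, there are $n_1<n_2<\dots$ with $\dist(Ax_{n_j},2^jC)>\ee$. By the Hahn--Banach theorem there are $f_j\in B_{Y^*}$ such that
\[
\re f_j(Ax_{n_j})\ge\ee+2^j\sup_C|f_j|.
\]
In particular $\sum_j\sup_C|f_j|<\infty$. Pass to a subsequence along which $(f_j)$ converges at each $Ax_n$ and each $y_i$, the scalars $\lim_if_j(y_i)$ converge, and $|f_j(Ax_{n_{j+1}})|<\ee/2$. The last condition can be met because $(Ax_n)$ is weakly null.

Put $g_j=f_{j+1}-f_j$, $u_j=x_{n_{j+1}}$ and $a_j=\lim_ig_j(y_i)$. Then $\re g_j(Au_j)\ge\ee/2$, $\sum_j\sup_C|g_j|<\infty$ and $a_j\to0$. The vectors $(g_j(y_i)-a_j)_{i=1}^\infty$, $j\in\nn$, form a bounded, coordinatewise null sequence in $c_0$. All rows and columns of the matrix $(g_j(Au_l))_{j,l}$ tend to zero. By a gliding hump argument, we may therefore pass to a subsequence of the pairs $(g_j,u_j)$ for which
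\[
\sup_i\sum_j|g_j(y_i)|<\infty,\qquad\sup_l\sum_{j\ne l}|g_j(Au_l)|\le\ee/4.
\]
Let $h_N=\sum_{j\le N}g_j$. There is a constant $b$, independent of $N$, with $|h_N|\le b$ on $C\cup\{y_i:i\in\nn\}$, and hence on $AK$. Moreover $\re h_N(Au_l)\ge\ee/4$ for $l\le N$.

Given $m\in\nn$, Mazur's theorem provides $N$ and $u\in\co(u_l:l\le N)$ with $\|u\|\le m^{-2}$. Then $mu\in K$, so $m\ee/4\le\re h_N(A(mu))\le b$. This is false for large $m$.
\end{proof}

We deduce a version of the principle for operators. For $\zeta=0$, compare \cite{JLO} and \cite{CN}.

\begin{proposition}\label{operator}
Let $0<\xi\le\omega_1$ and $0\le\zeta<\omega_1$. Suppose that a bounded operator $A:X\to Y$ maps each $\xi$-weakly compact set into a set of the form $\cco(C\cup\{y_i:i\in\nn\})$, with $C$ absolutely convex and $\zeta$-weakly compact and $(y_i)$ weakly Cauchy. Then $A$ maps $\xi$-weakly null sequences to $\zeta$-weakly null sequences.
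\end{proposition}

\begin{proof}
Otherwise there is a $\xi$-weakly null sequence $(x_n)$ such that $(Ax_n)$ is an $\ell_1^\zeta$-spreading model, say with constant $5\ee$. By Proposition \ref{known}$(ii)$ we may assume that $W=\cco(x_n:n\in\nn)$ is $\xi$-weakly compact. Then so is the set $K$ of Lemma \ref{absorb}. Indeed, $0\in K$, and any sequence in $K$ has either a norm null subsequence or a subsequence in one of the $\xi$-weakly compact sets $mW\cap m^{-1}B_X$.

Take $C$ and $(y_i)$ for this $K$, where we may assume $0\in C$. By Lemma \ref{absorb}, there are $\lambda>0$ and $c_n\in\lambda C$ such that $\|Ax_n-c_n\|\le2\ee$ for all large $n$. Pass to a subsequence along which this inequality holds and $(c_n)$ converges $\zeta$-weakly to some $c$. Since $c$ is the weak limit of $c_n-Ax_n$, we have $\|c\|\le2\ee$. Thus $\|Ax_n-(c_n-c)\|\le4\ee$, and $(c_n-c)$ is an $\ell_1^\zeta$-spreading model with constant $\ee$. This is a contradiction.
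\end{proof}

\begin{proof}[Proof of the implications in Theorem \ref{main}]
Assume $(i)$, and let $K$ be $\xi$-weakly compact. Then $K$ is $\zeta$-weakly compact, so its closed, absolutely convex hull $C$ is $(1+\zeta)$-weakly compact by Theorem \ref{KS}. Since $1+\zeta\le\zeta+1\le\xi$, the set $C$ is $\xi$-weakly compact. A second use of $(i)$ shows that $C$ is $\zeta$-weakly compact. This gives $(ii)$ with $y_n=0$.

The implication $(ii)\Rightarrow(i)$ is Proposition \ref{operator} for the identity of $X$, and $(ii)\Rightarrow(iii)$ is trivial.

Assume $(iii)$, and replace each covering set $C$ by its closed, absolutely convex hull. This hull is $(1+\zeta)$-weakly compact by Theorem \ref{KS}, so Proposition \ref{operator} gives $(iv)$. If $\zeta\ge\omega$, then $1+\zeta=\zeta$ and $(iv)$ is $(i)$. If $\zeta=0$, the hull is norm compact, so $(ii)$ holds.

For coverings in a larger space, apply Proposition \ref{operator} to the inclusion map instead of the identity.
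\end{proof}

\section{Examples at finite levels}

Fix $k\in\nn$. In this section we prove Theorem \ref{example} and the last assertion of Theorem \ref{main} for $\zeta=k$. We begin with the easier counterexample.

\begin{proposition}
For $\zeta=k<\xi\le\omega_1$, the Schreier space $X_k$ satisfies $(iv)$ of Theorem \ref{main} but not $(iii)$.
\end{proposition}

\begin{proof}
Let $(x_j)\subset B_{X_k}$ be a block sequence, and put $p_j=\max\supp x_j$. For $E\in\sch_k$, the set $\{p_j:E\cap\supp x_j\ne\varnothing\}$ lies in $\sch_k$. Hence $\|\sum a_jx_j\|\le\|\sum a_je_{p_j}\|$, and by \eqref{small} the sequence $(x_j)$ is not an $\ell_1^{k+1}$-spreading model. By the usual perturbation to block sequences, every weakly null sequence in $X_k$ is $(k+1)$-weakly null. This is $(iv)$.

A bounded block sequence with $\inf_j\|x_j\|_\infty>0$ is an $\ell_1^k$-spreading model, as one sees by selecting one large coordinate from each $x_j$. So the formal identity $A:X_k\to c_0$ maps $k$-weakly null sequences to norm null sequences, and $k$-weakly compact sets to norm compact sets. If $(iii)$ held, Proposition \ref{operator} would apply to $A$ with $\zeta=0$. But $(e_n)$ is $\xi$-weakly null and $\|Ae_n\|=1$.
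\end{proof}

We turn to Theorem \ref{example}. The use of random colorings is due to Lopez-Abad, Ruiz and Tradacete \cite{LRT}, who adapted a construction of Erd\H{o}s and Hajnal. The passage from $k=1$ to general $k$ by an outer $\sch_{k-1}$ layer is as in \cite[Section 4]{BC}. The additional point here is to let the colorings act as multipliers on a whole space.

Let $\mathcal N=\sch_1\setminus\{\varnothing\}$, and call the finite set $\mathcal N_n=\{t\in\mathcal N:\max t=n\}$ the $n$th \emph{level}. For a scalar function $v$ on $\mathcal N$ and $E\in\mathcal N$, put
\[
\widehat v(n)=\max_{t\in\mathcal N_n}|v(t)|,\qquad s(v,E)=\sum_{\varnothing\ne t\preceq E}|v(t)|\le\sum_{n\in E}\widehat v(n).
\]
Let $V$ be the completion of $c_{00}(\mathcal N)$ under
\[
\|v\|_V=\sup\Bigl\{\sum_{i=1}^qs(v,E_i):E_i\in\mathcal N,\ E_1<\dots<E_q,\ (\min E_i)_{i=1}^q\in\sch_{k-1}\Bigr\}.
\]
The unit vectors form a $1$-unconditional basis of $V$. Since $\sch_k=\sch_{k-1}[\sch_1]$, we have $\|v\|_V\le\|\widehat v\|_{X_k}$, with equality if $v$ is constant on each level. In particular, $(1_{\mathcal N_n})_{n=1}^\infty$ is an $\ell_1^k$-spreading model in $V$.

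Let $W=\{v\in V:\sum_n\widehat v(n)\le1\}$. It is the closed convex hull of those of its members which are supported on a single level. A sequence of such vectors on increasing levels is dominated by a subsequence of the basis of $X_k$, and so is weakly null. As the levels are finite, the Krein--\v{S}mulian theorem shows that $W$ is weakly compact.

Let $\Gamma=\prod_{m=1}^\infty\{1,\dots,m^2\}^\nn$, a compact metrizable space, and let $\mathbb P$ be the product of the uniform probabilities. A point $c\in\Gamma$ is a sequence of colorings $c_m:\nn\to\{1,\dots,m^2\}$. Put
\[
R_c=\{t\in\mathcal N:c_{\min t}\text{ is injective on }t\}.
\]
For $t\in\mathcal N$ the set $\{c:t\in R_c\}$ is clopen. With $m=\min t$ we have $|t|\le m$, so
\begin{equation}\label{half}
\mathbb P(t\in R_c)\ge1-\binom m2m^{-2}\ge\frac12.
\end{equation}

\begin{lemma}\label{color}
Let $0=p_0<p_1<\dots$, $w_j\in W$ and $c^j\in\Gamma$. Suppose that $\supp w_j\subset R_{c^j}$ and $\supp\widehat w_j\subset(p_{j-1},p_j]$ for all $j$. After passing to a subsequence of the pairs $(w_j,p_j)$, we have
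\[
\Bigl\|\sum_ja_jw_j\Bigr\|_V\le4\Bigl\|\sum_ja_je_{p_j}\Bigr\|_{X_{k-1}}\qquad\text{for all }(a_j)\in c_{00}.
\]
\end{lemma}

\begin{proof}
The hypotheses pass to subsequences. Assume that $c^j\to c$ in $\Gamma$. For $m\in\nn$ and $1\le d\le m^2$, let
\[
b_j(m,d)=\max\{\widehat w_j(n):c_m(n)=d\},\qquad\max\varnothing=0.
\]
Then $\sum_db_j(m,d)\le1$. We may assume that all the limits $b(m,d)=\lim_jb_j(m,d)$ exist, and then $\sum_db(m,d)\le1$. Passing to a further subsequence, we arrange that
\begin{equation}\label{thin}
c^j_m(n)=c_m(n),\qquad b_j(m,d)\le b(m,d)+m^{-2}\qquad(m,n\le p_{j-1},\ d\le m^2).
\end{equation}
Write $I_j=(p_{j-1},p_j]$. We claim that for $E\in\mathcal N$ and $m=\min E$,
\begin{equation}\label{three}
\sum_{j:\ p_{j-1}\ge m}s(w_j,E)\le3.
\end{equation}
If the sum is not zero, let $h$ be the index of its last non-zero term. That term is at most $1$. Some $t\preceq E$ with $\max t>p_{h-1}$ lies in $R_{c^h}$, so by \eqref{thin} the coloring $c_m$ is injective on $E'=E\cap[1,p_{h-1}]$. By \eqref{thin} again, the earlier terms add up to at most
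\[
\sum_{n\in E'}\bigl(b(m,c_m(n))+m^{-2}\bigr)\le2.
\]
This proves \eqref{three}.

Now take $E_1<\dots<E_q$ as in the definition of the norm of $V$, and let $\Lambda=\|\sum_ja_je_{p_j}\|_{X_{k-1}}$. It suffices to show that
\[
\sum_j\sum_{i=1}^q|a_j|\,s(w_j,E_i)\le4\Lambda.
\]
Let $J$ be the set of $j$ for which $I_j$ contains some $\min E_i$. Then $\{p_j:j\in J\}\in\sch_{k-1}$. Since $\sum_is(w_j,E_i)\le1$ for each $j$, the indices in $J$ contribute at most $\Lambda$.

Let $J_i=\{j\notin J:s(w_j,E_i)\ne0\}$. If $j\in J_i$, then $I_j$ meets $E_i$ but omits $\min E_i$, so $p_{j-1}\ge\min E_i$. The non-empty sets $J_i$ are successive, since an interval meeting $E_i$ and $E_{i'}$, $i<i'$, contains $\min E_{i'}$. From each non-empty $J_i$ choose $j(i)$ with $|a_{j(i)}|$ maximal. As $p_{j(i)}\ge\min E_i$, the numbers $p_{j(i)}$ form a member of $\sch_{k-1}$. By \eqref{three}, the indices outside $J$ contribute at most $3\sum_i|a_{j(i)}|\le3\Lambda$.
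\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $l\in\nn$, let $\|\cdot\|_l$ be the gauge of the closed, absolutely convex set $2^lW+2^{-l}B_V$. Let
\[
Z=\Bigl\{z\in V:\|z\|_Z=\Bigl(\sum_{l=1}^\infty\|z\|_l^2\Bigr)^{1/2}<\infty\Bigr\}.
\]
By the lemma of Davis, Figiel, Johnson and Pe\l czy\'nski \cite[Lemma 1]{DFJP}, $Z$ is a Banach space, $W\subset B_Z$, the inclusion $Z\to V$ is bounded, and $Z$ is reflexive because $W$ is weakly compact. On bounded subsets of $Z$, the weak topology is therefore that of coordinatewise convergence. The sequence $(1_{\mathcal N_n})\subset B_Z$ is weakly null. It is an $\ell_1^k$-spreading model in $V$, and hence in $Z$. Thus $B_Z$ is not $k$-weakly compact.

Multiplication by a function of modulus at most $1$ preserves $W$ and $B_V$, so it is contractive for each $\|\cdot\|_l$ and for $\|\cdot\|_Z$. If $P_n$ denotes restriction to the first $n$ levels, then $P_nz\to z$ in $Z$ for every $z\in Z$, by dominated convergence. In particular, $Z$ is separable. Define
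\[
L=\{z\in B_Z:\supp z\subset R_c\text{ for some }c\in\Gamma\}.
\]

Let $z\in B_Z$ be finitely supported, and put
\[
z_c(t)=\frac{1_{R_c}(t)\,z(t)}{2\,\mathbb P\{c':t\in R_{c'}\}}.
\]
By \eqref{half}, $z_c\in L$. The map $c\mapsto z_c$ takes finitely many values and has mean $z/2$. Hence $\frac12B_Z\subset\cco(L)\subset B_Z$. As $L$ is balanced, $\cco(L)$ is the unit ball of an equivalent norm on $Z$. It remains to prove that $L$ is $k$-weakly compact.

The set $L$ is closed under coordinatewise limits, because $\Gamma$ is compact and the sets $\{c:t\in R_c\}$ are closed. So $L$ is weakly compact. Suppose it is not $k$-weakly compact. Then some sequence $(z'_j)\subset L$ converges weakly to a vector $z'$ for which $(z'_j-z')$ is an $\ell_1^k$-spreading model. After passing to a subsequence, there are $0=p_0<p_1<\dots$ such that the vectors
\[
z_j=(P_{p_j}-P_{p_{j-1}})z'_j\in L
\]
satisfy $\|z_j-(z'_j-z')\|_Z\to0$. Discarding finitely many terms, we may assume that $(z_j)$ is an $\ell_1^k$-spreading model in $Z$, say with constant $3\ee$.

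Put $\alpha_j=(\|z_j\|_l)_{l=1}^\infty\in B_{\ell_2}$. Passing to a subsequence, assume that $\alpha_j\to\alpha$ weakly in $\ell_2$ and that
\begin{equation}\label{orth}
\sum_{i\ne j}|\langle\alpha_i-\alpha,\alpha_j-\alpha\rangle|\le1.
\end{equation}
Choose $l_0$ with $\sum_{l>l_0}\alpha(l)^2<\ee^2$, and then $l_1$ with $2^{l_0+1-l_1}<\ee$. Write
\[
z_j=2^{l_1}w_j+2^{-l_1}v_j,\qquad w_j\in W,\quad v_j\in B_V.
\]
Multiplying by the indicator of $\supp z_j$, we may assume $\supp w_j\subset\supp z_j$. Pass to the subsequence given by Lemma \ref{color}.

Let $0<\eta<1$. By \eqref{small}, there are $F\in\sch_k$ and convex coefficients $(a_j)_{j\in F}$ such that $\|\sum_{j\in F}a_je_{p_j}\|_{X_{k-1}}<\eta$. In particular each $a_j<\eta$. Put $z=\sum_{j\in F}a_jz_j$. Since $\|\cdot\|_l\le2^l\|\cdot\|_V$, Lemma \ref{color} gives
\[
\Bigl(\sum_{l\le l_0}\|z\|_l^2\Bigr)^{1/2}\le2^{l_0+1}\|z\|_V\le2^{l_0+1}\bigl(2^{l_1+2}\eta+2^{-l_1}\bigr)\le2^{l_0+l_1+3}\eta+\ee.
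\]
Since $\|z\|_l\le\sum_ja_j\alpha_j(l)$ and $\|\alpha_j-\alpha\|_{\ell_2}\le2$, we obtain from \eqref{orth} that
\[
\Bigl(\sum_{l>l_0}\|z\|_l^2\Bigr)^{1/2}\le\ee+\Bigl\|\sum_{j\in F}a_j(\alpha_j-\alpha)\Bigr\|_{\ell_2}\le\ee+\sqrt{5\eta}.
\]
For small $\eta$ these estimates give $\|z\|_Z<3\ee$, contrary to the choice of $\ee$. So $L$ is $k$-weakly compact.
\end{proof}

Finally, let $\zeta=k<\xi\le\omega_1$. Every bounded subset of $Z$ lies in the closed convex hull of a multiple of $L$, so $Z$ satisfies $(iii)$ of Theorem \ref{main}. By Theorem \ref{KS}, $B_Z$ is $(k+1)$-weakly compact. The weakly null sequence $(1_{\mathcal N_n})$ is therefore $(k+1)$-weakly null, and hence $\xi$-weakly null. It is not $k$-weakly null, so $Z$ fails $(i)$. This completes the proof of Theorem \ref{main}.

The space $Z$ also shows that the ordinal $1+\xi$ in Theorem \ref{KS} cannot be lowered for $0<\xi<\omega$. For infinite $\xi$ it equals $\xi$, and it cannot be lowered because the levels of the hierarchy are distinct \cite{CN}.

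\end{document}
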